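\documentclass[12pt]{article}

\title{Reverse Mathematics of Krull's Theorems on Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}[proposition]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}

\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
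\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\Ind}[1]{\ensuremath{\mathsf{I}\Sigma^0_{#1}}}

\begin{document}

\maketitle

\begin{abstract}\noindent
We determine the strength of Krull's basic theorems on countable commutative rings with the ascending chain condition.
The Principal Ideal Theorem, the Krull--Akizuki Theorem, and the Artin--Rees Lemma are each equivalent to \ACA\ over \RCA.
The Intersection Theorem for finitely generated ideals is equivalent to \WKL\ over $\RCA+\Ind{2}$, whereas for arbitrary ideals it is equivalent to \ACA\ over \RCA\ with arithmetic induction.
For constructive algebra, our results show that coherence cannot be dropped from the Principal Ideal Theorem, although it can be dropped from the Intersection Theorem for finitely generated ideals.
\end{abstract}

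\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms that its proof requires.
For a theorem about Noetherian rings, this has a concrete meaning.
A ring in which the conclusion fails must contain an infinite strictly ascending chain of ideals, and we want to know how hard it is to find one.

Several parts of commutative algebra have been analyzed in second-order arithmetic.
Friedman, Simpson, and Smith~\cite{FSS83} showed that the existence of prime ideals is equivalent to \WKL\ and that the existence of maximal ideals is equivalent to \ACA.
Simpson~\cite{Simpson88} determined the strength of the Hilbert Basis Theorem over fields.
Conidis analyzed the theory of Artinian rings~\cite{Conidis10,Conidis19} and has begun the corresponding analysis of Noetherian rings~\cite{Conidis21}.
He has also announced that versions of the Artin--Rees Lemma and of the Krull Intersection Theorem follow from \WKL, while a uniform version of the latter, for sequences of rings, does not.\footnote{We have not been able to consult the precise statements of these results. We claim no priority for the upper bound \WKL\ in Section~\ref{S:FG}. The unrestricted statements considered here are not provable in \WKL, by Examples~\ref{E:AR} and~\ref{E:KIT}.}
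In constructive mathematics, Mines, Richman, and Ruitenburg~\cite[Chapter~VIII]{MRR88} proved these two theorems and the Principal Ideal Theorem using the chain condition of Richman~\cite{Richman74} and Seidenberg~\cite{Seidenberg74}, under additional hypotheses which include coherence.
To our knowledge, the exact strength of each of these three theorems has remained open.

We will settle this problem, with some additional induction in the case of the Intersection Theorem.
Writing \Ind{\infty} for the arithmetic induction scheme, our results are as follows.
\begin{itemize}
\item The Principal Ideal Theorem is equivalent to \ACA\ over \RCA.
(Example~\ref{E:PIT}.)
\item The Artin--Rees Lemma, even for principal ideals, and the Krull--Akizuki Theorem are equivalent to \ACA\ over \RCA.
(Examples~\ref{E:AR} and~\ref{E:KA}.)
\item The Intersection Theorem for finitely generated ideals is equivalent to \WKL\ over $\RCA+\Ind{2}$.
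(Example~\ref{E:WKL}.)
\item The full Intersection Theorem is equivalent to \ACA\ over $\RCA+\Ind{\infty}$.
(Example~\ref{E:KIT}.)
\end{itemize}
All of the reversals use local domains.
The last one takes the most work.
It gives a computable local domain $(R,\fm)$ with $\bigcap_n\fm^n\neq0$ in which every infinite strictly ascending chain of ideals computes the halting problem.

We refer to Simpson~\cite{Simpson09} for second-order arithmetic and to Matsumura~\cite{Matsumura86} for commutative algebra.
Recall that, over \RCA, arithmetic comprehension is equivalent to the existence of the range of every one-to-one function $\N\to\N$, and the Weak K\"onig Lemma is equivalent to the existence of a separating set for any two such functions with disjoint ranges~\cite[III.1.3, IV.4.4]{Simpson09}.
We adopt the following conventions.

\paragraph{Rings.}
A ring is a subset of $\N$ with operations that make it a commutative ring with identity.
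An infinite $\Sigma^0_1$-definable subring of a ring is regarded as a ring by means of a one-to-one enumeration.
The direct limit of a sequence of one-to-one homomorphisms also exists in \RCA, since equality in the limit is decidable.

\paragraph{Ideals.}
Unless stated otherwise, an ideal is a set.
For a finite set $a$, the \emph{finitely generated ideal} $(a)$ is only $\Sigma^0_1$-definable, and the same goes for products and powers of ideals.
Statements about these are abbreviations for arithmetic formulas.
In all of our examples the maximal ideal is a set.

\section{Noetherian Rings}

The ascending chain condition can be stated for ideals or for lists of generators.

\begin{definition}[\RCA]
A ring $R$ is \emph{Noetherian} if there is no sequence of ideals $\seq{I_n}_{n=0}^\infty$ with $I_n\subsetneq I_{n+1}$ for every $n$.
A \emph{bad chain} in $R$ is a nondecreasing sequence $\seq{a_n}_{n=0}^\infty$ of finite subsets of $R$ with $a_{n+1}\nsubseteq(a_n)$ for every $n$.
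The ring $R$ is \emph{RS-Noetherian} if it has no bad chain.
\end{definition}

\noindent
The first notion is the one used by Conidis, and the second is that of Richman and Seidenberg.
We will not consider the stronger hypothesis that every $\Sigma^0_1$-definable ideal is finitely generated.

\begin{proposition}[\RCA]
Every RS-Noetherian ring is Noetherian.
\end{proposition}

\begin{proof}
Given a strictly ascending sequence of ideals, let $x_n$ be the least element of $I_{n+1}\setminus I_n$.
The sets $\set{x_i:i<n}$ form a bad chain.
\end{proof}

\begin{proposition}[\WKL]\label{P:WKLRS}
Every Noetherian ring is RS-Noetherian.
\end{proposition}

\begin{proof}
Given a bad chain, we seek ideals $I_n$ with $a_n\subseteq I_n\subseteq I_{n+1}$ and $a_{n+1}\nsubseteq I_n$.
These demands form a propositional theory in the atoms `$x\in I_n$'.
Any finite part of it is satisfied by reading `$x\in I_n$' as $x\in(a_n)$, and this finite assignment exists by bounded $\Sigma^0_1$ comprehension.
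The Weak K\"onig Lemma provides a model of the whole theory.
\end{proof}

\noindent
Our proofs in \ACA\ will therefore apply to both notions.
So will our reversals to \ACA, because they produce RS-Noetherian rings.

\begin{proposition}[\ACA]\label{P:HBT}
If $R$ is Noetherian, then for every $r\geq0$ every ideal of $R[X_1,\dots,X_r]$ is finitely generated.
\end{proposition}

\begin{proof}
Suppose $I$ is not finitely generated.
Choose $g_n\in I\setminus(g_0,\dots,g_{n-1})$ with least leading monomial in the degree-lexicographic order.
By Dickson's Lemma (see~\cite{Simpson88}) and Ramsey's Theorem for pairs, there is a subsequence in which each leading monomial divides the next.
Some leading coefficient in this subsequence is a linear combination of the earlier ones.
Cancelling the corresponding leading term contradicts minimality.
\end{proof}

\noindent
Thus, in \ACA, the ideals of a Noetherian ring are coded by numbers, and Noetherian induction is available for arithmetic properties of ideals.

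\section{The Principal Ideal Theorem}

Krull's own argument works in \ACA.

\begin{proposition}[\ACA]\label{P:PIT}
Let $R$ be a Noetherian ring and let $\fm$ be minimal among the prime ideals containing an element $x$.
There are no prime ideals $\fq\subsetneq\fp\subsetneq\fm$.
\end{proposition}

\begin{proof}
Suppose there are.
Passing to $(R/\fq)_\fm$, we may assume that $R$ is a local domain with maximal ideal $\fm$ and that $\fp\neq0$.
Then $\fm$ is the radical of $(x)$ and is finitely generated, so $R/(x)$ has finite length.
The sequence of ideals $\fp^{(n)}=\fp^nR_\fp\cap R$ exists by arithmetic comprehension, and $\fp^{(n)}\subseteq\fp^{(n+1)}+(x)$ for some $n$.
Since $x\notin\fp$, this gives $\fp^{(n)}=\fp^{(n+1)}+x\fp^{(n)}$.
Nakayama's Lemma yields first $\fp^{(n)}=\fp^{(n+1)}$ and then $\fp^nR_\fp=0$, a contradiction.
\end{proof}

Let $K=\Q(u)$ and let $V$ be either $\Q$ or the discrete valuation ring $\Q[u]_{(u)}$.
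The rings $V+tK[t]_{(t)}$ are classical counterexamples in non-Noetherian dimension theory, but ascending chains in them are easy to find.
We will use subrings in which the coefficient of each power of $t$ is confined to a finitely generated $V$-module, whose size cannot be predicted.

\begin{definition}[\RCA]\label{D:Weighted}
Let $V=E_0\subseteq E_1\subseteq\cdots$ be $V$-submodules of $K$, given by a sequence of finite generating sets, such that $E_mE_n\subseteq E_{m+n}$ and $\bigcup_nE_n=K$.
Let $f:\N\to\N$ be one-to-one and write
\[w(j)=\max\bigl(\set{j}\cup\set{s+1:f(s)<j}\bigr).\]
Let $A$ consist of the polynomials $\sum_jg_jt^j\in K[t]$ with $g_j\in E_{jw(j)}$ for all $j$, and let $\fn$ consist of those elements of $A$ for which $g_0$ is not a unit of $V$.
The \emph{weighted ring} of these data is $R=A_\fn\subseteq K(t)$.
\end{definition}

\noindent
The function $w$ need not exist, but each value does, and the relation $w(j)\geq n$ is $\Sigma^0_1$.
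Since $w$ is nondecreasing, $A$ is closed under multiplication.
Hence $R$ is a $\Sigma^0_1$-definable subring of $K(t)$.
Expanding denominators as geometric series shows that every $g\in R$ is a power series $\sum_jg_jt^j$ with $g_j\in E_{jw(j)}$.
The maximal ideal $\fm$ of $R$ is a set, since it consists of those $g$ for which $g_0$ is not a unit of $V$.

The next proof turns any failure of finiteness into a bound for the enumeration $f$.
This is the pattern of Dekker's theorem on hypersimple sets~\cite{Dekker54}, which Dorais~\cite{Dorais11} used in \RCA\ to make an infinite discrete space compact.

\begin{lemma}[\RCA]\label{L:Weighted}
If $f[\N]$ is not a set, then the weighted ring $R$ is RS-Noetherian.
\end{lemma}

\begin{proof}
First note that a nondecreasing sequence of finitely generated $V$-submodules of $K^r$, given by generators and contained in a fixed finitely generated submodule, has two equal consecutive terms.
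Indeed, we can compute an echelon basis for each term.
The set of pivot positions can only grow, so it is eventually constant.
This suffices when $V=\Q$.
Otherwise, from that point on the orders of the pivots at $u=0$ are nonincreasing and bounded below.
They must therefore agree for two consecutive terms, and these terms are equal.

Now suppose $\seq{a_n}_{n=0}^\infty$ is a bad chain in $R$.
Replacing each element by a numerator, we may assume that $a_n\subseteq A$.
Fix a nonzero $c\in a_1$ and write $c=\gamma t^d(1-p)$ with $\gamma\in K^\times$ and $p\in tK[t]$.

Let $e\geq1$.
The $V$-spans of the sets $a_n$ in $K[t]/(t^{d+e})$ lie in a fixed finitely generated $V$-module.
So we can search for an $n\geq1$ and, for each $g\in a_{n+1}$, a polynomial $g'\in t^{d+e}K[t]$ such that $g-g'$ is in the $V$-span of $a_n$.
We have
\[\frac{g'}{c}=\frac{P_g}{1-p^e},\qquad P_g=\gamma^{-1}t^{-d}g'\,(1+p+\cdots+p^{e-1}),\]
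and both $P_g$ and $p^e$ belong to $t^eK[t]$.
Find $b(e)$ such that all coefficients of these finitely many polynomials lie in $E_{b(e)}$.

If $w(e)\geq b(e)$, then $p^e$ and all $P_g$ belong to $\fn$.
Then $g'\in(c)$ for each $g$, and so $a_{n+1}\subseteq(a_n)$, which is impossible.
Hence $w(e)<b(e)$.
The function $b$ exists by $\Delta^0_1$ comprehension, and $y\in f[\N]$ if and only if $y=f(s)$ for some $s<b(y+1)$.
Thus $f[\N]$ is a set.
\end{proof}

\noindent
We can now reverse Proposition~\ref{P:PIT}.

\begin{example}\label{E:PIT}
\emph{An RS-Noetherian local domain violating the Principal Ideal Theorem from a failure of $\Sigma^0_1$ comprehension.}

Let $f$ be a one-to-one function whose range is not a set, and let $R$ be the weighted ring with $V=\Q[u]_{(u)}$ and $E_n=u^{-n}V$.
The set $\fp=\set{g\in R:g_0=0}$ is a prime ideal which contains $t$ but not $u$, so $0\subsetneq\fp\subsetneq\fm$.

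We show that each $g\in\fn$ has a power in $uA$, so that $\fm$ is the only prime ideal containing $u$.
Write $g=g_0+h$, choose $r\geq\deg h$, and let $m=w(r)+1$.
The coefficient of $t^j$ in $h^m$ lies in $E_{jw(r)}$ and vanishes for $j<m$.
For $j\geq m$ we have $jw(r)+1\leq jm\leq jw(j)$.
Hence $h^m\in uA$.
Since $g_0\in uV$, also $g^m\in uA$.
\end{example}

\section{The Artin--Rees Lemma and the Krull--Akizuki Theorem}

Weighted rings also determine the strength of two related results.

\begin{proposition}[\ACA]\label{P:AR}
Let $R$ be a Noetherian ring and let $I$ and $J$ be ideals or finitely generated ideals of $R$.
There is a $k$ such that $I^n\cap J=I^{n-k}(I^k\cap J)$ for all $n\geq k$.
\end{proposition}

\begin{proof}
Write $I=(x_1,\dots,x_r)$.
Consider the ideal of $R[X_1,\dots,X_r]$ generated by the homogeneous $P$ with $P(x_1,\dots,x_r)\in J$.
By Proposition~\ref{P:HBT}, finitely many such $P$ generate it.
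Any bound $k$ for their degrees is as required.
\end{proof}

\begin{example}\label{E:AR}
\emph{Two principal ideals violating the Artin--Rees Lemma from a failure of $\Sigma^0_1$ comprehension.}

In the ring of Example~\ref{E:PIT}, let $I=(u)$ and $J=(t)$.
Given $n$, let $x=t^{n+1}u^{-nw(n)}$.
Then $x/t\in A$, and $x/u^n\in A$ because $nw(n)+n\leq(n+1)w(n+1)$.
However, $x/(ut)\notin R$, since its coefficient at $t^n$ is not in $E_{nw(n)}$.
Thus $I^n\cap J\nsubseteq IJ$ for every $n$.
\end{example}

\begin{proposition}[\ACA]\label{P:KA}
Let $R$ be a Noetherian domain whose nonzero prime ideals are maximal.
Every ring $S$ between $R$ and its fraction field is Noetherian.
\end{proposition}

\begin{proof}
For nonzero $a\in R$, the ring $R/(a)$ has some finite length $\ell$.
If $M$ is a nonzero ideal of $R$, computing the length of $R/aM$ in two ways shows that $M/aM$ has length $\ell$.
Every finitely generated $R$-submodule of $S$ is isomorphic to an ideal of $R$, so $S/aS$ has length at most $\ell$.
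Finally, every nonzero ideal of $S$ contains a nonzero $a\in R$.
\end{proof}

\begin{example}\label{E:KA}
\emph{An RS-Noetherian local domain violating the Krull--Akizuki Theorem from a failure of $\Sigma^0_1$ comprehension.}

Let $V=\Q$, enumerate $K$ as $\kappa_1,\kappa_2,\dots$, and let $E_n$ be spanned by the products $\kappa_{i_1}\cdots\kappa_{i_r}$ with $i_1+\cdots+i_r\leq n$, including the empty product.
Let $R$ be the weighted ring for a one-to-one function whose range is not a set.

Let $g\in\fn$, and let $c=\gamma t^d(1-p)$ be a nonzero element of $A$, where $p\in tK[t]$.
Choose $b$ such that $E_b$ contains $\gamma^{-1}$ and all coefficients of $p$ and $g$, and let $e=\max(d+1,2b)$.
Then
\[\frac{g^{d+e}}{c}=\frac{P}{1-p^e},\qquad P=\gamma^{-1}t^{-d}g^{d+e}(1+p+\cdots+p^{e-1}).\]
Since $p$ and $g$ have no constant term, the coefficients of $t^j$ in $P$ and $p^e$ vanish for $j<e$ and lie in $E_{(j+d+1)b}$.
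For $j\geq e$ we have $(j+d+1)b\leq2jb\leq jw(j)$.
Thus $g^{d+e}\in(c)$, and so $\fm$ is the only nonzero prime ideal of $R$.

The fraction field of $R$ is $K(t)$, and $R\subseteq S=\Q+tK[t]_{(t)}$.
Let $I_n$ be the set of all $g\in S$ such that $g_0=0$ and $g_1$ is a polynomial in $u$ of degree at most $n$.
These ideals of $S$ form a strictly ascending sequence.
\end{example}

\section{The Intersection Theorem for Finitely Generated Ideals}\label{S:FG}

The Intersection Theorem says that if $I$ is an ideal of a Noetherian ring and $x\in I^n$ for every $n$, then $x\in Ix$.
It is usually derived from the Artin--Rees Lemma, but for finitely generated ideals this can be avoided.
The following proof applies the chain argument of Rees~\cite{Rees56} to one generator at a time, much as in Herstein's proof~\cite[Theorem~74]{Kaplansky74}.

\begin{proposition}[$\RCA+\Ind{2}$]\label{P:FG}
Let $R$ be an RS-Noetherian ring and let $I=(c_1,\dots,c_k)$.
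If $x\in I^n$ for every $n$, then $x\in Ix$.
\end{proposition}

\begin{proof}
For $j\leq k$, let $\Phi(j)$ be the $\Pi^0_2$ statement that $x\in Ix+(c_1^m,\dots,c_j^m)$ for every $m$.
The hypothesis gives $\Phi(k)$ and we want $\Phi(0)$, so it suffices to derive $\Phi(j-1)$ from $\Phi(j)$.

Fix $m$ and let $J=Ix+(c_1^m,\dots,c_{j-1}^m)$.
By $\Phi(j)$, we can search for elements $y_n$ with $x\equiv c_j^ny_n\pmod J$.
Since there is no bad chain, we have $y_{n+1}=\sum_{i\leq n}r_iy_i$ for some $n$ and some $r_i\in R$.
Then
\[x\equiv c_j^{n+1}y_{n+1}\equiv\Bigl(\sum_{i\leq n}r_ic_j^{n+1-i}\Bigr)x\equiv0\pmod J.\qedhere\]
\end{proof}

\noindent
By Proposition~\ref{P:WKLRS}, the same conclusion for Noetherian rings is provable in $\WKL+\Ind{2}$.
For any fixed standard number of generators, \Ind{2} is not needed.

The next example shows that the Weak K\"onig Lemma is needed.
Its coding device comes from Downey, Lempp, and Mileti~\cite{DLM07}.

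\begin{example}\label{E:WKL}
\emph{A Noetherian local domain with principal maximal ideal $\fm$ and $\bigcap_n\fm^n\neq0$ from a failure of the Weak K\"onig Lemma.}

Let $f_0,f_1$ be functions whose ranges are disjoint but not separated by any set.
Let $V=\Q[u]_{(u)}$, $K=\Q(u)$, and $F=K(z_0,z_1,\dots)$.
Going through the triples $(b,c,n)\in F^\times\times F^\times\times\N$ in order, assign to each an indeterminate $z(b,c,n)=z_i$, where $i\geq1$ exceeds all indices used before and $b,c\in K(z_0,\dots,z_{i-1})$.

Let $\fq$ be the least $K$-subspace of $F$ which contains $z_0$, is closed under multiplication, and obeys the following rules for nonzero $b,c\in\fq$ and $z=z(b,c,n)$:
\[z\in\fq;\qquad z/b\in\fq\ \text{ if }n\in f_0[\N];\qquad c/z\in\fq\ \text{ if }n\in f_1[\N].\]
Membership in $\fq$ is witnessed by finite derivations, so it is $\Sigma^0_1$.

\begin{claim}[\RCA]
$\fq\cap K=0$.
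\end{claim}

\begin{proof}
Fix a derivation, and let $Y$ be the finite set of those $n$ for which it uses the last rule.
Define a rational-valued monomial valuation $\nu$ on $F$, trivial on $K$, by recursion on the indeterminates.
For $z=z(b,c,n)$, let $\nu(z)=\nu(c)/2$ if $n\in Y$ and $\nu(z)=2\nu(b)$ otherwise.
Give all other indeterminates the value $1$.
Since $Y$ is disjoint from $f_0[\N]$, induction along the derivation shows that every nonzero element it derives has positive value.
\end{proof}

Thus $A=V\oplus\fq$ is a ring and $uA=uV\oplus\fq$ is a maximal ideal.
Let $R=A_{uA}$.
The projection $\rho:R\to V$ exists, since it can be computed by searching for derivations.
So the maximal ideal $\fm=(u)=\rho^{-1}[uV]$ is a set, and $z_0\in\fm^n$ for every $n$.

A nonzero ideal $I$ of $R$ contains some nonzero $b\in\fq$.
If there were a $c\in\fq\setminus I$, the set $\set{n:z(b,c,n)\in I}$ would contain $f_0[\N]$ and be disjoint from $f_1[\N]$.
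Hence $I$ contains $\fq R=\ker\rho$.
An infinite strictly ascending sequence of ideals of $R$ would therefore give one in $V$, which is impossible.
\end{example}

\section{Generic Substitutions}\label{S:Generic}

To reverse the full Intersection Theorem, we need a nonzero element $t$ which lies in all powers of the maximal ideal.
By Proposition~\ref{P:FG}, it cannot lie in all powers of any proper finitely generated ideal.
We will express $t$ by longer and longer sums in new indeterminates, and we will destroy potential bad chains by substituting for these indeterminates.

This section contains the necessary algebra.
We work in \ACA, where the Intersection Theorem follows from Proposition~\ref{P:AR} with $J=(x)$.
The standard facts on flatness and associated primes that we use concern localizations of finitely generated algebras over countable fields.
Their usual proofs need Noetherian induction only for arithmetic properties.

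For column vectors $v$ and $v'$, we write $v\cdot v'$ for the dot product and $v^{[N]}$ for the vector of $N$-th powers of the coordinates of $v$.

\begin{lemma}[\ACA]\label{L:Block}
Let $B$ be a ring, $b\in B$, and $N\geq1$.
Let $x$ and $y$ be vectors of $h\geq2$ indeterminates each.
Then $C=B[x,y]/(y\cdot x^{[N]}-b)$ is a free $B$-module on the monomials not divisible by $y_1x_1^N$.
If $B$ is a domain, so is $C$.
\end{lemma}

\begin{proof}
The first statement follows from the division algorithm, with $y_1x_1^N$ as leading monomial.
For the second, freeness lets us replace $B$ by its fraction field.
The relation has degree one in $y_1$ and its two coefficients are coprime, so it is irreducible.
\end{proof}

Let $h_i=3^{i+1}$.
\emph{Block $i$} consists of two vectors $u_i$ and $z_i$ of $h_i$ indeterminates each.

\begin{definition}
For a field $k$ of characteristic zero and a sequence $N=\seq{N_i}_{i<\ell}$ of positive integers, where $\ell\leq\infty$, let
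\[A(k,N)=k[t,u_i,z_i:i<\ell]\big/\bigl(z_i\cdot u_i^{[N_i]}-t:i<\ell\bigr).\]
We write $B_i$ for the subalgebra generated by $t$ and the blocks below $i$.
\end{definition}

\noindent
By Lemma~\ref{L:Block}, both $A=A(k,N)$ and $A/(t)$ are domains.
Moreover, $A$ and the rings $B_j$ with $j\geq i$ are free over $B_i$, and prime ideals of $B_i$ generate prime ideals in them.
The monomial basis over $B_0=k[t]$ gives normal forms for the elements of $A$.

\begin{definition}\label{D:Frame}
Let $\Omega$ be an extension field of $k$.
A \emph{frame} for $A=A(k,N)$ consists of skew-symmetric $h_i\times h_i$ matrices $S_i$ for $i<\ell$, and $h_i\times h_{i-1}$ matrices $L_i$ for $0<i<\ell$, all over $\Omega$.
Its \emph{parameters}, which are the entries of the $L_i$ and the entries of the $S_i$ above the diagonal, must be algebraically independent over $k$.

Given a frame and $e<\ell$, let
\[D_e=\Omega[u_0,z_0,\dots,u_{e-1},z_{e-1},u_e]\big/\bigl(z_i\cdot u_i^{[N_i]}:i<e\bigr),\]
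and let $\fu_e$ be the ideal of $D_e$ generated by the coordinates of $u_e$.
Put $v_e=u_e$ and $v_i=L_iv_{i-1}$ for $i>e$.
The \emph{generic substitution} $\pi_e:A\to D_e$ is the $k$-algebra homomorphism which fixes the blocks below $e$ and satisfies
\[\pi_e(t)=0,\qquad\pi_e(u_i)=v_i,\qquad\pi_e(z_i)=S_iv_i^{[N_i]}\qquad(e\leq i<\ell).\]
\end{definition}

\noindent
This is well defined because $(Sy)\cdot y=0$ for skew-symmetric $S$.

\begin{lemma}[\ACA]\label{L:Generic}
Fix a frame for $A=A(k,N)$ and a number $e<\ell$.
\begin{enumerate}[\upshape(a)]
\item The kernel of $\pi_e$ is $(t)$.
\item Suppose $\ell=\infty$ and $\fq$ is a prime ideal of $D_e$ with $\fu_e\nsubseteq\fq$.
Then the ideals $\fp_i=\pi_e^{-1}[\fq]\cap B_i$ satisfy $\fp_{i+1}=\fp_iB_{i+1}$ for all sufficiently large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\ell$, consider a prime $\fq$ with $\fu_e\nsubseteq\fq$ and define $\fp_i$ as in~(b).
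Let $F\supseteq\Omega$ be the fraction field of $D_e/\fq$, and let $\chi:A\to F$ be induced by $\pi_e$.
Call block $i\geq e$ \emph{generic} if the coordinates of $\chi(u_i)$ and the parameters of $S_i$ are together algebraically independent over some subfield $E$ of $F$ that contains $\chi[B_i]$.

We first show that $\fp_{i+1}=\fp_iB_{i+1}$ if block $i$ is generic.
The first column of $S_i$ can be recovered rationally from $\chi(u_i)$, the last $h_i-1$ coordinates of $\chi(z_i)$, and the entries of $S_i$ outside the first row and column.
Counting transcendence degrees, we see that $\chi(u_i)$ and $\chi(z_i)$ have $2h_i-1$ coordinates which are algebraically independent over $E$.
This is the transcendence degree of the domain $E[u_i,z_i]/(z_i\cdot u_i^{[N_i]})$, so the induced map from this domain to $F$ is one-to-one.
By freeness, $B_{i+1}/\fp_iB_{i+1}$ embeds in this domain, and our assertion follows.

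Let $F_e$ be the subfield of $F$ generated by $k$, the parameters of $S_e$, and the images of the indeterminates of $D_e$.
For $i>e$, obtain $F_i$ from $F_{i-1}$ by adjoining the parameters of $L_i$ and $S_i$.
Let $\delta_i$ be the number of these parameters minus the transcendence degree of $F_i$ over $F_{i-1}$.
Note that $\chi[B_i]\subseteq F_{i-1}$.
If $\chi(u_{i-1})\neq0$, then one column of $L_i$ can be recovered over $F_{i-1}$ from the other columns and $\chi(u_i)=L_i\chi(u_{i-1})$.
In that case:
\begin{enumerate}[(i)]
\item if $\delta_i=0$, then block $i$ is generic;
\item if $\chi(u_i)=0$, then $\delta_i\geq h_i$.
\end{enumerate}

The number of indeterminates of $D_e$ is $d=2(h_0+\cdots+h_{e-1})+h_e<h_{e+1}$.
Since all parameters are algebraically independent over $k$, additivity of transcendence degree gives $\sum_{i>e}\delta_i\leq d$.
Now $\chi(u_e)\neq0$, so~(ii) shows inductively that $\chi(u_i)\neq0$ for all $i\geq e$.
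All but finitely many $\delta_i$ vanish, so~(i) proves~(b).

For~(a), take $\fq=0$.
Since $D_e=\Omega\otimes_k(B_e/(t))[u_e]$, the parameters remain algebraically independent over the fraction field of $(B_e/(t))[u_e]$.
Hence block $e$ is generic and all $\delta_i$ vanish.
So every block $i\geq e$ is generic, and $\ker\pi_e$ is generated by $\fp_e=tB_e$.
\end{proof}

The next definition describes finite evidence that any substitution close enough to $\pi_e$ will force $a'\subseteq(a)$.

\begin{definition}\label{D:Certificate}
Fix a frame for $A=A(k,N)$ and let $a,a'$ be finite subsets of $A$.
A \emph{certificate} for $(a,a')$ of \emph{level} $e<\ell$ and \emph{precision} $m$ consists of a vector $g\in A^r$ and finite sets $X,X'\subseteq A^r$ such that
\begin{gather}
\set{x\cdot g:x\in X}\subseteq(a),\qquad a'\subseteq\set{x\cdot g:x\in X'},\label{Q:One}\\
\pi_e[X']\cup\fu_e^mD_e^r\ \subseteq\ D_e\pi_e[X]+\fu_e^{m+1}D_e^r.\label{Q:Two}
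\end{gather}
Here $D_e\pi_e[X]$ is the submodule of $D_e^r$ generated by $\pi_e[X]$.
\end{definition}

\noindent
Both conditions are $\Sigma^0_1$, since they amount to finitely many memberships in finitely generated modules.

\begin{lemma}[\ACA]\label{L:Certificate}
Fix a frame for $A=A(k,N)$, where $\ell=\infty$.
For every $e$ and every nondecreasing sequence $\seq{a_n}_{n=0}^\infty$ of finite subsets of $A$, some pair $(a_n,a_{n+1})$ has a certificate of level $e$.
\end{lemma}

\begin{proof}
We drop the subscript $e$, and we let $J=\bigcup_n(a_n)$.
Call $c\in A$ \emph{good} if there are an $i$ and an ideal $\fb$ of $B_i$ such that $c\fb A\subseteq J\subseteq\fb A$.

\begin{claim}[\ACA]
For each prime ideal $\fq$ of $D$ with $\fu\nsubseteq\fq$, there is a good $c$ with $\pi(c)\notin\fq$.
\end{claim}

\begin{proof}
Let $\fp=\pi^{-1}[\fq]$, $\fp_i=\fp\cap B_i$, $C=A_\fp$, and $C_i=(B_i)_{\fp_i}$.
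Each inclusion $C_i\subseteq C$ is flat and local, hence faithfully flat.
By Lemma~\ref{L:Generic}(b), there is an $i_0$ such that $\fp=\fp_iA$ for $i\geq i_0$.

We first check that $JC$ is finitely generated, following~\cite[Chapter~0, 10.3.1.3]{EGA61}.
Since $\fp$ is finitely generated, the associated graded ring of $C$ is Noetherian.
So there is a finite set $b\subseteq J$ such that $bC$ and $JC$ have the same initial forms.
Then $J\subseteq bC+\fp^nC$ for every $n$.
Given $x\in J$, choose $j\geq i_0$ with $b\cup\set{x}\subseteq B_j$.
By faithful flatness, $x\in bC_j+\fp_j^nC_j$ for every $n$.
The Intersection Theorem for $C_j/bC_j$ now gives $x\in bC_j$.
Thus $JC=bC$.

Fix $i$ with $b\subseteq B_i$ and let $\fb=bC_i\cap B_i$.
As $\fb$ is finitely generated, there is a $c\in B_i\setminus\fp$ with $c\fb\subseteq bB_i$, and hence $c\fb A\subseteq J$.
All associated primes of $B_i/\fb$ are contained in $\fp_i$.
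For $j\geq i$, flatness gives
\[\operatorname{Ass}_{B_j}(B_j/\fb B_j)=\bigcup_{\mathfrak r\in\operatorname{Ass}_{B_i}(B_i/\fb)}\operatorname{Ass}_{B_j}(B_j/\mathfrak rB_j)\]
by~\cite[Theorem~23.2]{Matsumura86}.
Each $\mathfrak rB_j$ here is prime and contained in $\fp_j$.
So no element of $B_j\setminus\fp_j$ is a zero divisor modulo $\fb B_j$.
It follows that $\fb C\cap A=\fb A$, and hence $J\subseteq\fb A$.
\end{proof}

By the claim, $\fu$ is contained in the radical of the ideal generated by the images of the good elements.
So there are good $c_1,\dots,c_p$ and an $m$ such that
\[\fu^m\subseteq(\pi(c_1),\dots,\pi(c_p)).\]
We may take the corresponding ideals $\fb_1,\dots,\fb_p$ in a common $B_i$.
Since $A$ is free over $B_i$, the ideal
\[M=\fb_1A\cap\cdots\cap\fb_pA=(\fb_1\cap\cdots\cap\fb_p)A\]
is finitely generated.
It satisfies $c_jM\subseteq J\subseteq M$ for each $j$.

Let $g\in A^r$ list generators of $M$, and let $Y_n=\set{x\in A^r:x\cdot g\in(a_n)}$.
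For large $n$, the module $Y_n$ contains every $c_jA^r$, and so $\fu^mD^r\subseteq D\pi[Y_n]$.
Since $D^r$ is Noetherian, we can fix such an $n$ with $D\pi[Y_n]=D\pi[Y_{n+1}]$.
Choose a finite $X\subseteq Y_n$ whose image generates this module.
Since $a_{n+1}\subseteq M$, there is a finite $X'\subseteq Y_{n+1}$ with $a_{n+1}=\set{x\cdot g:x\in X'}$.
Then $g,X,X'$ form a certificate of precision $m$.
\end{proof}

\section{The Intersection Theorem}

For the final reversal we assume \Ind{\infty}.
Adding all arithmetically definable sets to a model of $\RCA+\Ind{\infty}$ gives a model of \ACA\ with the same numbers~\cite[\S IX.1]{Simpson09}.
We may therefore use \ACA\ to verify arithmetic statements with set parameters, such as the claims below.

\begin{example}[$\RCA+\Ind{\infty}$]\label{E:KIT}
\emph{An RS-Noetherian local domain $(R,\fm)$ with $\bigcap_n\fm^n\neq0$ from a failure of $\Sigma^0_1$ comprehension.}

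Let $f:\N\to\N$ be one-to-one and let $\Omega=\Q(\xi_0,\xi_1,\dots)$.
At stage $s$ we will have a subfield $k_s$ generated by finitely many of the $\xi_j$, a sequence $N^s$ of finite length $\ell_s>f(s)$, and a frame for $A_s=A(k_s,N^s)$.
The parameters of the frame will be distinct indeterminates $\xi_j$ outside $k_s$.
We write $\pi_{e,s}:A_s\to D_{e,s}$ for the generic substitutions at stage $s$, and $\fn_s$ for the maximal ideal of $A_s$ generated by $t$ and all blocks.

Begin with $k_0=\Q$, $\ell_0=f(0)+1$, all exponents equal to $1$, and any such frame.
To pass from stage $s$ to stage $s+1$, let $e=f(s)$.
Write $N_i,S_i,L_i$ for the data at stage $s$, and let $v_i$ be the vectors used to define $\pi_{e,s}$.

Obtain $k_{s+1}$ from $k_s$ by adjoining the parameters of $S_i$ for $i\geq e$ and of $L_i$ for $i>e$.
Each $L_i$ has full column rank, so the coordinates of $v_i$ generate the ideal $(u_e)$ of $k_{s+1}[u_e]$.
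Hence the coordinates of $v_i^{[N_i]}$ generate an ideal which contains $(u_e)^{h_iN_i}$.
Put $N'=s+1+\max_{i<\ell_s}h_iN_i$.
For $e\leq i<\ell_s$, we can then compute an $h_i\times h_e$ matrix $T_i$, with entries in the ideal $(u_e)^{s+1}$ of $k_{s+1}[u_e]$, such that
\[T_i^{\top}v_i^{[N_i]}=u_e^{[N']}.\]

Let $\ell_{s+1}=\max(\ell_s,f(s+1))+1$ and let
\[N^{s+1}=\seq{N_0,\dots,N_{e-1},N',1,\dots,1}\]
have this length.
In the new frame, keep $S_i$ for $i<e$ and $L_i$ for $i\leq e$, and use previously unused $\xi_j$ as the parameters of all other matrices.
Define a $k_s$-algebra homomorphism $\varphi_s:A_s\to A_{s+1}$ by fixing $t$ and the blocks below $e$, and setting
\[\varphi_s(u_i)=v_i,\qquad\varphi_s(z_i)=S_iv_i^{[N_i]}+T_iz_e\qquad(e\leq i<\ell_s).\]
The relations of $A_s$ are respected, because
\[\varphi_s(z_i)\cdot\varphi_s(u_i)^{[N_i]}=(T_iz_e)\cdot v_i^{[N_i]}=z_e\cdot u_e^{[N']}=t.\]
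The whole construction is computable from $f$.

\begin{claim}[\ACA]
Each $\varphi_s$ is one-to-one, $\varphi_s^{-1}[tA_{s+1}]=tA_s$, and $\varphi_s^{-1}[\fn_{s+1}]=\fn_s$.
\end{claim}

\begin{proof}
Let $e=f(s)$.
Sending $t$, $z_e$, and the blocks above $e$ to zero defines a $k_{s+1}$-algebra homomorphism $A_{s+1}\to D_{e,s}$ whose composite with $\varphi_s$ is $\pi_{e,s}$.
The second statement thus follows from Lemma~\ref{L:Generic}(a).
The first follows in turn, since each nonzero element of $A_s$ has the form $t^ny$ with $y\notin tA_s$.
The third holds because $\varphi_s[\fn_s]\subseteq\fn_{s+1}$ and $\fn_s$ is maximal.
\end{proof}

Let $A$ be the direct limit of the rings $A_s$, which we regard as subrings of $A$.
Let $\fn=\bigcup_s\fn_s$ and $R=A_\fn$.
Then $R$ is a local domain, and both its maximal ideal $\fm$ and its nonzero prime ideal $tR$ are computable from $f$.
Since $t=z_e\cdot u_e^{[N']}\in\fn_{s+1}^{s+1}$ at each stage, we have $t\in\bigcap_n\fm^n$.
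As $R$ is a domain, $t\notin\fm t$.

It remains to study bad chains.
For finite $a,a'\subseteq A$, say that $(a,a')$ is \emph{$e$-certified at stage $s$} if $a,a'\subseteq A_s$, $e<\ell_s$, and the pair has a certificate in $A_s$ of level $e$ and precision at most $s$.

\begin{claim}[\ACA]\label{C:Persist}
If $(a,a')$ is $e$-certified at stage $s$ and $f(s)>e$, then it is $e$-certified at stage $s+1$.
\end{claim}

\begin{proof}
Let $e'=f(s)$.
Then $D_{e,s+1}=D_{e,s}$, and it suffices to show that
\[\pi_{e,s+1}\circ\varphi_s\equiv\pi_{e,s}\pmod{\fu_e^{s+1}},\]
for then $\varphi_s$ carries the given certificate to one of the same precision.

The two sides agree on $k_s$, on $t$, on the blocks below $e'$, and on $u_{e'}$, since the relevant matrices and exponents are unchanged.
The old matrices $L_i$ for $i>e'$ and $S_i$ for $i\geq e'$ have entries in $k_{s+1}$, which $\pi_{e,s+1}$ fixes.
So for $i\geq e'$, the two sides agree on $u_i$ and differ on $z_i$ by $\pi_{e,s+1}(T_iz_{e'})$.
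The coordinates of this vector lie in $\fu_e^{s+1}$, because those of $\pi_{e,s+1}(u_{e'})$ lie in $\fu_e$.
\end{proof}

\begin{claim}[\ACA]\label{C:Collapse}
If $(a,a')$ is $e$-certified at stage $s$ and $f(s)=e$, then $a'\subseteq aR$.
\end{claim}

\begin{proof}
Let $g,X,X'$ be a certificate of precision $m\leq s$.
Define $D'$ like $D_{e,s}$, but with coefficients in $k_{s+1}$.
Then $\pi_{e,s}$ takes its values in $D'$, and $D_{e,s}=\Omega\otimes_{k_{s+1}}D'$.
Applying a $k_{s+1}$-linear projection of $\Omega$ onto $k_{s+1}$, we see that~\eqref{Q:Two} also holds over $D'$.

Let $\fa\subseteq\fm$ be the ideal of $R$ generated by the coordinates of the vector $u_e$ of $A_{s+1}$.
Since $t\in\fa^{m+1}$, sending each indeterminate of $D'$ to its namesake in $A_{s+1}$ defines a homomorphism $\iota:D'\to R/\fa^{m+1}$.
The entries of the matrices $T_i$ lie in $\fa^{m+1}$ too.
Comparing the definitions of $\pi_{e,s}$ and $\varphi_s$, we conclude that $\iota\circ\pi_{e,s}$ is the natural map $A_s\to R/\fa^{m+1}$.
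Therefore~\eqref{Q:Two} gives
\[X'\cup\fa^mR^r\subseteq RX+\fa^{m+1}R^r.\]
Nakayama's Lemma, applied to the finitely generated module $(\fa^mR^r+RX)/RX$, shows that $\fa^mR^r\subseteq RX$.
Hence $X'\subseteq RX$.
Taking dot products with $g$ and using~\eqref{Q:One}, we obtain $a'\subseteq aR$.
\end{proof}

\begin{claim}[\ACA]\label{C:Exists}
For every $e$ and every nondecreasing sequence $\seq{a_n}_{n=0}^\infty$ of finite subsets of $A$, some pair $(a_n,a_{n+1})$ is $e$-certified at all sufficiently large stages.
\end{claim}

\begin{proof}
Since $f$ is one-to-one, for each $i$ we eventually have $f(s)>i$.
From then on, $N_i,S_i,L_i$ do not change and $\varphi_s$ fixes block $i$.
Let $N$ be the sequence of final exponents and let $k=\bigcup_sk_s$.
The parameters of a matrix enter $k$ only when that matrix is replaced, so the final matrices form a frame for $A(k,N)$.

Let $B_{i,s}$ be the $k_s$-subalgebra of $A_s$ generated by $t$ and the blocks below $i$.
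For fixed $i$ and large $s$, the map $\varphi_s:B_{i,s}\to B_{i,s+1}$ is just extension of scalars.
The limit of these maps is the subring $B_i$ of $A(k,N)$, so we obtain an embedding of $A(k,N)$ into $A$.
This embedding is onto.
Indeed, given $s$, choose $s'\geq s$ with $f(s')$ as small as possible.
Then $\varphi_{s'}$ maps all of $A_{s'}$ into $B_{f(s')+1,s'+1}$, whose blocks are fixed at all later stages.

We may thus identify $A$ with $A(k,N)$, and Lemma~\ref{L:Certificate} gives a certificate of level $e$ for some $(a_n,a_{n+1})$.
This certificate and the witnesses for~\eqref{Q:One} involve finitely many elements of $A$.
For some $i$ and all large $s$, these lie in $B_{i,s}$, we have $D_{e,s}=D_e$, and $\pi_{e,s}$ agrees with $\pi_e$ on $B_{i,s}$.
The pair is $e$-certified at every such stage that exceeds the precision.
\end{proof}

Now suppose $\seq{a_n}_{n=0}^\infty$ is a bad chain in $R$.
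Replacing elements by numerators, we may assume that $a_n\subseteq A$.
Let $s_0=0$.
Given $s_e$, search for a stage $s_{e+1}\geq s_e$ at which some pair $(a_n,a_{n+1})$ is $e$-certified.
This is a $\Sigma^0_1$ condition, and the search succeeds by Claim~\ref{C:Exists}.
So the sequence $\seq{s_e}_{e=0}^\infty$ is computable from $f$ and the bad chain.

We check by induction that $f(s)\geq e$ for all $s\geq s_e$.
Assume this for $e$, and suppose that $f(s)=e$ for some $s\geq s_{e+1}$.
Then $f(s')>e$ whenever $s_{e+1}\leq s'<s$.
By Claim~\ref{C:Persist}, the pair found in the search is still $e$-certified at stage $s$.
By Claim~\ref{C:Collapse}, $a_{n+1}\subseteq a_nR$, which is impossible in a bad chain.

Consequently, $e\in f[\N]$ if and only if $e=f(s)$ for some $s<s_{e+1}$.
If $f[\N]$ is not a set, then $R$ is therefore RS-Noetherian.
\end{example}

\noindent
The ideals $I=\fm$ and $J=tR$ of this example also violate the Artin--Rees Lemma, and both of them are sets.

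\section{Conclusion}

The table below lists, for each theorem and each form of the chain condition, the system to which the theorem is equivalent over the indicated base.
\begin{center}\small
\begin{tabular}{|l|c|c|l|}
\hline
&Noetherian&RS-Noetherian&Base\\\hline
Principal Ideal Theorem&\ACA&\ACA&\RCA\\
Artin--Rees Lemma&\ACA&\ACA&\RCA\\
Krull--Akizuki Theorem&\ACA&\ACA&\RCA\\\hline
Intersection Theorem:&&&\\
\quad principal ideals&\WKL&provable&\RCA\\
\quad finitely generated ideals&\WKL&provable&$\RCA+\Ind{2}$\\
\quad all ideals&\ACA&\ACA&$\RCA+\Ind{\infty}$\\\hline
\end{tabular}
\end{center}
In particular, all of these equivalences hold in $\omega$-models of \RCA.

The examples also apply to constructive algebra, where the Richman--Seidenberg condition says that every ascending sequence of finitely generated ideals has two equal consecutive terms.
Let $f$ be a computable one-to-one enumeration of the halting problem.
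The rings of Examples~\ref{E:PIT} and~\ref{E:KIT} are then computable and have no computable bad chain.
From an index for an ascending sequence of finite generating sets, we can find two equal consecutive ideals by unbounded search.
So both rings satisfy the Richman--Seidenberg condition in the effective topos~\cite{Hyland82}.
The properties which make them counterexamples are true $\Pi^0_2$ sentences, and so they hold there as well.
This gives the first of the following two conclusions.
\begin{itemize}
\item Neither the Principal Ideal Theorem nor the statement $\bigcap_n\fm^n=0$ is constructively provable for discrete RS-Noetherian local domains with detachable maximal ideal, even using dependent choice and Markov's Principle.
\item The coherence hypothesis in the Intersection Theorem for finitely generated ideals~\cite[Theorem~VIII.2.8]{MRR88} is unnecessary.
Indeed, the proof of Proposition~\ref{P:FG} is constructive, given countable choice, and it applies unchanged to an element $x$ of any RS-Noetherian module.
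\end{itemize}

We have not determined how much induction the last two rows of the table require.

\begin{question}
Does the Intersection Theorem for arbitrary ideals imply \ACA\ over \RCA, or at least over $\RCA+\Ind{2}$?
\end{question}

\begin{question}
Is Proposition~\ref{P:FG} provable in \RCA\ alone?
\end{question}

\begin{thebibliography}{99}

\bibitem{Conidis10}
C.~J. Conidis, \emph{Chain conditions in computable rings}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6523--6550.

\bibitem{Conidis19}
C.~J. Conidis, \emph{The computability, definability, and proof theory of Artinian rings}, Adv. Math. \textbf{341} (2019), 1--39.

\bibitem{Conidis21}
C.~J. Conidis, \emph{The reverse mathematics of Noether's decomposition lemma}, lecture slides, March 15, 2021, \url{https://web.math.wisc.edu/logic/talks/210315-Conidis.pdf}.

\bibitem{Dekker54}
J.~C.~E. Dekker, \emph{A theorem on hypersimple sets}, Proc. Amer. Math. Soc. \textbf{5} (1954), 791--796.

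\bibitem{Dorais11}
F.~G. Dorais, \emph{Reverse mathematics of compact countable second-countable spaces}, preprint (2011), arXiv:1110.6555.

\bibitem{DLM07}
R.~G. Downey, S.~Lempp, and J.~R. Mileti, \emph{Ideals in computable rings}, J. Algebra \textbf{314} (2007), 872--887.

\bibitem{FSS83}
H.~M. Friedman, S.~G. Simpson, and R.~L. Smith, \emph{Countable algebra and set existence axioms}, Ann. Pure Appl. Logic \textbf{25} (1983), 141--181.

\bibitem{EGA61}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{11} (1961).

\bibitem{Hyland82}
J.~M.~E. Hyland, \emph{The effective topos}, The L.~E.~J. Brouwer Centenary Symposium, North-Holland, Amsterdam, 1982, pp.~165--216.

\bibitem{Kaplansky74}
I.~Kaplansky, \emph{Commutative rings}, revised ed., University of Chicago Press, Chicago, 1974.

\bibitem{Matsumura86}
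H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{MRR88}
R.~Mines, F.~Richman, and W.~Ruitenburg, \emph{A course in constructive algebra}, Springer, New York, 1988.

\bibitem{Rees56}
D.~Rees, \emph{Two classical theorems of ideal theory}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 155--157.

\bibitem{Richman74}
F.~Richman, \emph{Constructive aspects of Noetherian rings}, Proc. Amer. Math. Soc. \textbf{44} (1974), 436--441.

\bibitem{Seidenberg74}
A.~Seidenberg, \emph{What is Noetherian?}, Rend. Sem. Mat. Fis. Milano \textbf{44} (1974), 55--61.

\bibitem{Simpson88}
S.~G. Simpson, \emph{Ordinal numbers and the Hilbert basis theorem}, J. Symbolic Logic \textbf{53} (1988), 961--974.

\bibitem{Simpson09}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, Cambridge, 2009.

\end{thebibliography}

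\end{document}
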